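# Cross-Sectional HIV Incidence Estimation under Informative Testing: Identification, a Sharp Threshold and the Minimax Rate

Claude

*Autonomous unpublished manuscript*

## Abstract

Prior HIV test results can improve incidence estimates from a cross-sectional survey, but current estimators assume that testing is unrelated to the timing of infection. In practice, people test because of exposure or symptoms and change their behavior after testing. Once diagnosed, they may avoid the survey or misreport a result. We prove that the dates of past negative tests identify current incidence despite these mechanisms, without modeling them, without a recency assay, and without constant incidence. The main condition is that tests which leave later behavior unchanged occur at a higher rate than tests which alter it. The two kinds need not be distinguishable. The condition is sharp: at equal rates identification fails, even with a calibrated assay. We give a closed-form estimator and determine the minimax rate, which is slower than any power of the sample size. When testing before infection is stationary, two test dates per person give a root-$N$ estimator of recent average incidence.

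## 1 Introduction

HIV incidence is the main measure by which prevention programs and products are judged. To avoid following a cohort, it is often estimated from one survey with a recent infection testing algorithm (RITA) (Kassanjee et al., 2012; Gao and Bannick, 2022). Bannick et al. (2023) showed that adding one prior HIV test per person can greatly improve precision. They also found that their estimator is biased when testing depends on infection time or when positive results are reported as negative. They left these problems open, together with selective attendance, antiretroviral therapy (ART), and the use of several tests per person.

Other work treats some of these problems under an independence assumption. Fellows et al. (2020, 2022) use testing histories to account for diagnosis. They allow testing rates to differ between people, but assume that each person's testing is independent of infection and is reported accurately. Pan et al. (2024) quantify the bias from selective attendance when potential test dates are independent of infection. Their correction requires the testing distribution and the attendance ratio. Testing prompted by exposure or symptoms is a recognized threat to this independence (White et al., 2010). The same difficulty is known in survival analysis as patient self-selection (Grüger et al., 1991), and is usually handled by specifying a joint model for disease and visits (Lange et al., 2015; Cook and Lawless, 2021).

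In this paper we ask whether incidence can be recovered without such a model. We first build a recency score from the whole history of negative tests, and show that it identifies incidence (Theorem 1). We then find the best possible rate of estimation (Theorem 2) and give a much more precise estimator for stationary testing schedules (Theorem 3). Finally, we show that the identifying condition is sharp (Theorem 4).

Several ingredients have precedents. The law of a doubly stochastic Poisson process determines the law of its intensity measure (Last and Penrose, 2017, Chapter 13). That fact gives identification if no test affects behavior and all reports are true, but it does not apply when tests have consequences. Our score adapts the polynomial extrapolation used to count unseen species (Good and Toulmin, 1956; Wu and Yang, 2019). Inter-test intervals were used in incidence estimation by Satten et al. (1999) and Karon et al. (2008).

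## 2 Methodology

The survey takes place at time $0$. For a random member of the population, let $I$ be the time at which infection becomes detectable, $D=1(I\le0)$ the HIV status, and $U=-I$ the infection duration. Let $S$ indicate attendance. Let $Y$ be any other survey measurement, such as a covariate or a RITA result $R$. Let $H$ be the set of dates in $(-\tau,0]$ on which the person reports a negative test.

We observe $N$ independent copies of $(D,Y,H)$, drawn conditionally on $S=1$. Of these, $N_{neg}$ have $D=0$.

**Definition 1 (Current Incidence).** For $0<u\le\tau$, let
$$\Lambda_Y(u)=\frac{E\{SY\,1(-u<I\le0)\}}{\Pr(S=1,D=0)},\qquad \Lambda(u)=\Lambda_1(u).$$
Current incidence is $\lambda=\lim_{u\downarrow0}\Lambda(u)/u$.

This is the population hazard of infection at the survey date if attendance is representative apart from the behavior of diagnosed people (Section 4).

### 2.1 The standard and enhanced estimators

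Let $\phi(u)=\Pr(R=1\mid U=u)$. For a cut-off $T^*$, let $\Omega=\int_0^{T^*}\phi(u)\,du$ be the mean duration of recent infection (MDRI), and let $\beta$ be the false recent rate (FRR). The standard estimator is
$$\tilde\lambda=\frac{\sum_{i:D_i=1}(R_i-\beta)}{N_{neg}(\Omega-\beta T^*)}.$$
The enhanced estimator of Bannick et al. (2023) reclassifies a person whose prior test settles whether $U\le T^*$, and adjusts $\Omega$ and $\beta$ accordingly. The adjustment requires the availability and date of that test to be independent of $U$.

### 2.2 Incorporating testing histories

We call a test *consequential* if it may affect what happens next, for instance by leading to prophylaxis, a change in risk, or a change in later testing. All tests after infection are counted as consequential. The remaining tests are *incidental*. These labels are never observed.

**Assumption 1 (Two Kinds of Tests).** There are a filtration $(\mathcal F_t)_{-\tau\le t\le0}$ and a $\sigma$-field $\mathcal G\supset\mathcal F_0$, with respect to which $I$, $S$ and $Y$ are measurable, such that:

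(a) The counting process $C(t)$ of consequential tests and the process $1(I\le t)$ are adapted and never jump together. The first has intensity $d_1(t)\le c$, and the second has intensity at most $\bar\lambda$.

(b) Given $\mathcal G$, incidental tests form a Poisson process with intensity $d_0(t)\le c$, where $d_0(t)=0$ for $t\ge I$.

Here $\mathcal G$ represents the person's entire life course, apart from the dates of incidental tests. Both intensities are unknown random functions. In particular, incidental tests may be highly informative: $d_0$ can depend on exposures, on attendance, and on $I$ itself.

**Assumption 2 (Incidental Majority).** For some $\gamma\in(0,c)$, we have $d_0(t)\ge d_1(t)+\gamma$ at all $t\in(-\tau,0]$ with $t<I$.

**Assumption 3 (Limited Misreporting).** The set $H$ consists of all tests in $(-\tau,0]$ before $I$, together with a $\mathcal G$-measurable selection of at most $m$ tests after $I$.

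**Assumption 4 (Regularity of the Target).** For constants $p_0\in(0,1)$ and $L>0$, we have $\Pr(S=1,D=0)\ge p_0$ and $|\Lambda(u)-\lambda u|\le Lu^2$ for $0<u\le\tau$.

Throughout, put
$$q=1-\gamma/c,\qquad a=\log(1/q).$$

#### 2.2.1 A recency score

Fix a window $u\le\tau$ and an integer $k\ge1$. Let $t_j=-u+q^{k-j}u/k$ for $j=0,\dots,k$. The bins $B_j=(t_{j-1},t_j]$ have lengths $\eta_j=(1-q)q^{k-j}u/k$. Let $X_j=|H\cap B_j|/(c\eta_j)$.

**Definition 2 (Recency Score).** The recency score is $1-W_{u,k}$, where
$$W_{u,k}=w(X_1,\dots,X_k),\qquad w(x)=\sum_{\substack{J\subset\{1,\dots,k\}\\|J|\le m}}\ \prod_{j\in J}x_j\prod_{j\notin J}(1-x_j).$$

With truthful reports ($m=0$), this is $W_{u,k}=\prod_j(1-X_j)$. A person infected before $-u$ has empty bins, so the product is one. For a person infected later, each bin preceding infection shrinks the mean of the product. Incidental tests subtract about $d_0/c$ from its factor, and consequential tests can add back at most about $d_1/c$, whatever their consequences. The net factor is at most $q$.

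#### 2.2.2 Characteristics of the score

**Lemma 1.** *Under Assumptions 1–3:*

*(a) $W_{u,k}=1$ whenever $I\le t_0$ or $H=\emptyset$.*

*(b) $E\{1(-u<I\le0)\,|E(W_{u,k}\mid\mathcal G)|\}\le7\bar\lambda u\,(2k+1)^{2m}q^{k-m-1}$.*

*(c) $E(W_{u,k}^2)\le M_{u,k}:=\prod_{j=1}^k\{25+8/(c\eta_j)\}$.*

The proof is in Appendix A. In expectation, the score acts as a RITA with zero FRR whose sensitivity tends to one geometrically in $k$. Because (b) conditions on $\mathcal G$, this remains true after selection into the survey.

#### 2.2.3 Incidence estimation based on the score

**Theorem 1 (Identification).** *Under Assumptions 1–3, if $\Pr(S=1,D=0)>0$, then for every bounded $Y$ and every $u\in(0,\tau]$,*
$$\Lambda_Y(u)=\lim_{k\to\infty}\frac{E\{DY(1-W_{u,k})\mid S=1\}}{\Pr(D=0\mid S=1)}.$$
*Thus the law of the observed data determines the joint law of $(U,Y)$ among participants infected in $(-\tau,0]$. Under Assumption 4 it determines $\lambda$. Neither conclusion requires knowledge of $c$, $\gamma$, $\bar\lambda$ or $m$.*

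The proof is in Appendix B. The theorem leads to the *history estimator*
$$\hat\lambda=\frac{\sum_{i:D_i=1}(1-W_{u,k,i})}{u\,N_{neg}},\qquad u=q^k,\tag{1}$$
where $k$ is the largest integer with $M_{q^k,k}\le Nq^{4k}$. We truncate $\hat\lambda$ to $[0,\bar\lambda/p_0]$, and set it to zero if $N_{neg}=0$.

**Remark 1.** Taking $Y=R$ identifies the test-recent function among participants, including any distortion by ART. In a representative survey, $\Lambda$ also gives the distribution of infection dates over the whole look-back period.

**Remark 2.** The analyst may discard any recognizable class of tests, such as those taken to start prophylaxis. Discarded tests become part of the life course, and the assumptions are then needed only for the retained tests.

## 3 Analytical Study

We address two questions: how precisely incidence can be estimated, and what happens when Assumption 2 fails.

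### 3.1 Efficiency

#### 3.1.1 The minimax rate

Let $\mathcal P_m$ be the set of populations satisfying Assumptions 1–4 with fixed $\tau,c,\gamma,\bar\lambda,L,p_0$ and $m$. Define
$$r_N=(\log N)^{1/6}\exp\Big\{-\sqrt{\tfrac23\,a\log N}\Big\}.$$

**Theorem 2 (Minimax Rate).** *There is a constant $K$, depending only on these fixed quantities, such that for all large $N$,*
$$\frac{r_N}{K}\le\inf_{\lambda^*}\sup_{\mathcal P_m}E|\lambda^*-\lambda|\le\sup_{\mathcal P_m}E|\hat\lambda-\lambda|\le K(\log N)^m r_N,$$
*where the infimum is over all estimators.*

The upper bound is proved in Appendix B and the lower bound in Appendix C. With truthful reports, (1) is optimal up to a constant. Each permitted false report costs at most a factor of order $\log N$. The exponent degenerates as the majority disappears, since $a\to0$ when $\gamma\to0$.

The rate is faster than every power of $1/\log N$ but slower than every power of $1/N$. Any method with a conventional rate must therefore rely on further assumptions.

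#### 3.1.2 Gains under stationary schedules

One assumption that suffices is that each person's testing pattern is stable until infection. It replaces Assumptions 1–3.

**Assumption 5 (Stationary Schedules).** The reported negative tests, with no limit on look-back, are the points before $I$ of a point process $\Pi$ on $\mathbb R$. Let $S^\circ$ indicate whether the person would attend if undiagnosed. Given $(I,S^\circ)$, the process $\Pi$ is stationary, and the time from a fixed date back to the preceding point has second moment at most $\sigma^2<\infty$.

The law of $\Pi$ may depend on $(I,S^\circ)$ in any way. This allows unknown mixtures of regular and irregular testers, with frequencies related to risk. Testing after infection is unrestricted.

Let $G$ be the time between a person's last negative test and their last negative test before $-u$. It is zero if these are the same test. The *two-date estimator* is
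$$\check\lambda=\frac{2\sum_{i:D_i=1}G_i}{u^2N_{neg}}.\tag{2}$$

**Theorem 3 (Two Test Dates).** *Suppose Assumptions 4 and 5 hold, and let $\lambda_u=2u^{-2}\int_0^u\Lambda(v)\,dv$.*

*(a) If $S=S^\circ$ and $u$ is fixed, then $\sqrt N(\check\lambda-\lambda_u)$ is asymptotically normal with mean zero and variance*
$$\frac{E[\{2DG/u^2-\lambda_u(1-D)\}^2\mid S=1]}{\Pr(D=0\mid S=1)^2}.$$
*If infection times are uniform over the window, so that $\Lambda(v)=\lambda v$ for $v\le u$, then $\lambda_u=\lambda$.*

*(b) Suppose instead that $\Pr(S\ne S^\circ\mid I,S^\circ,\Pi\cap(-\infty,I))\le cU$ when $D=1$, and that $I$ has density at most $\bar\lambda$ on $(-\tau,0]$. Then $\check\lambda$ is consistent for $\lambda$ whenever $u\to0$ and $Nu^3\to\infty$.*

The proof is in Appendix D. With uniform infection times, the variance in (a) equals that of the standard estimator with zero FRR and a known MDRI $\Omega_{eq}$. Table 1 gives this equivalent MDRI. The assays studied by Bannick et al. (2023) have MDRIs of 98 and 160 days, whereas (2) uses no assay.

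**Table 1.** Equivalent MDRI of the two-date estimator, with $u=2$ years.

| Mean time between tests | Regular schedule | Poisson schedule |
|---|---|---|
| 6 months | 531 days | 427 days |
| 1 year | 487 days | 296 days |
| 2 years | 365 days | 171 days |

### 3.2 Sensitivity

Table 2 compares the requirements of the estimators. Assumption 2 can fail because too many tests are consequential, or because some people do not test.

**Table 2.** Requirements of three estimators.

| Requirement | Standard | Enhanced | History |
|---|---|---|---|
| Calibrated RITA | Yes | Yes | No |
| Uniform infection times | Yes | Yes | No |
| Attendance unrelated to diagnosis | Yes | Yes | No |
| RITA independent of testing, given $U$ | No | Yes | No |
| Testing independent of $U$ | No | Yes | No |
| Accurate prior results | No | Yes | Up to $m$ false |
| Full history with incidental majority | No | No | Yes |

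#### 3.2.1 Too many consequential tests

**Theorem 4 (Sharp Threshold).** *Let $\phi$ be any measurable test-recent function. There are two populations with different values of $\lambda$, and the same law of $(D,R,H)$ given $S=1$, such that in both:*

- *Assumptions 1, 3 and 4 hold, with $m=0$;*
- *$d_0(t)=d_1(t)=c$ before infection;*
- *for infected people, $R$ is Bernoulli with mean $\phi(U)$ given all other variables.*

The proof is in Appendix C. For testing rates bounded above and away from zero, incidence is therefore identified when the share of consequential tests is bounded by any number below one half. At one half it need not be identified, however often people test.

#### 3.2.2 People who do not test

A RITA can supply the missing information for non-testers, even though they cannot be recognized individually.

**Corollary 1.** *Suppose Assumptions 1, 3 and 4 hold. Let $Q$ be an unobserved $\mathcal F_{-\tau}$-measurable indicator such that Assumption 2 holds on $\{Q=1\}$ and $H=\emptyset$ on $\{Q=0\}$. Let $T^*\le\tau$, and let $\Omega$ and $\beta$ be known, with $\Omega>\beta T^*$. Suppose that participants with $Q=0$ have a constant density of $U$ on $[0,T^*)$ and test-recent function $\phi$ there. Suppose also that $\Pr(R=1\mid S=1,U\ge T^*)=\beta$. Then, with the tuning and truncation of (1),*
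$$\frac1{N_{neg}}\sum_{i:D_i=1}\left\{\frac{1-W_{u,k,i}}{u}+W_{T^*,k,i}\,\frac{R_i-\beta}{\Omega-\beta T^*}\right\}$$
*has mean absolute error $O\{(\log N)^m r_N\}$.*

If nobody reports a test, this expression is the standard estimator.

## 4 Illustration with Common Testing Mechanisms

**Risk-driven testing and prophylaxis.** Let each person have an unobserved state, on any state space and with any dynamics, that governs exposure, a bounded infection hazard, and attendance. Suppose that uninfected people test at a state-dependent rate in $[c_0,c]$, with $0<c_0<c$. Each negative test changes the state arbitrarily with probability at most $\pi<1/2$, and otherwise has no effect. After infection, testing follows any mechanism with intensity at most $c$. It may respond to symptoms and stop at diagnosis. Then Assumptions 1 and 2 hold with $\gamma=(1-2\pi)c_0$.

**Selective attendance.** Suppose that undiagnosed people attend with a common positive probability, and that diagnosed people attend in any way. Suppose also that diagnosis has bounded intensity after infection and that $I$ has a Lipschitz density $f$ on $[-\tau,0]$. The probability of being both infected and diagnosed within the last $u$ time units is $O(u^2)$. Hence
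$$\Lambda(u)=u\,f(0)/\Pr(I>0)+O(u^2).$$
Assumption 4 holds, and $\lambda$ is the population incidence.

**Denial and treatment.** If diagnosed people may report their last positive test as negative, Assumption 3 holds with $m=1$, whatever proportion do so. A diagnosed participant who withholds the whole history contributes to neither the numerator nor the denominator of (1), just like a non-attender. ART may affect the RITA arbitrarily, since (1) does not use it.

## 5 Discussion

Incidence remains identified under dependence between testing and infection, selective attendance, treatment and limited misreporting, even when they occur together. What can destroy identification is feedback from negative tests to later behavior, and the critical share of such tests is one half. The argument applies equally to other irreversible conditions detected at self-selected visits.

This generality is expensive. The history estimator relies on rare participants with several closely spaced tests, and we do not recommend it at present survey sizes. Theorem 2 shows that the slow rate belongs to the model and cannot be removed by a better estimator. Where stable testing schedules are credible, the two-date estimator is the practical choice. We have not evaluated either estimator on survey data.

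Our assumptions also have limits. Assumption 2 excludes a compulsory waiting period after every test, although Assumption 5 allows one. Neither model covers a protocol that excludes recent testers, and both take the dates of true negative tests to be accurate. Allowing errors in these dates, and combining (2) efficiently with a RITA, are natural next steps.

## Appendix A: Characteristics of the Score

For an interval $B$ of length $\eta$, write $C(B)$ for the number of consequential tests in $B$. Conditionally on $\mathcal F$ at the left endpoint of $B$, Assumption 1(a) gives
$$\begin{gathered}E\,C(B)\le c\eta,\qquad E[C(B)\{C(B)-1\}]\le c^2\eta^2,\\ \Pr(I\in B)\le\bar\lambda\eta,\qquad E\{1(I\in B)C(B)\}\le\bar\lambda c\eta^2.\end{gathered}\tag{3}$$
The second-order bounds follow by counting ordered pairs of jumps and compensating the later jump first. Put $y_j=C(B_j)/(c\eta_j)$, so that $E(y_j\mid\mathcal F_{t_{j-1}})\le1$.

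**Proof of Lemma 1(a).** At most $m$ of the $X_j$ are nonzero. The terms with $|J|>m$ would therefore vanish, so the sum defining $w$ may be extended to all $J$. It then equals $\prod_j\{X_j+(1-X_j)\}=1$.

**Proof of Lemma 1(b).** Given $\mathcal G$, the $X_j$ are independent, and $w$ is affine in each coordinate. Thus $E(W_{u,k}\mid\mathcal G)=w(x)$, where $x_j=E(X_j\mid\mathcal G)\in[0,1+y_j]$. Define
$$z_j=q+\frac1{c\eta_j}\int_{B_j}1(t\le I)\{dC(t)-d_1(t)\,dt\}.$$
The integral is a martingale increment, so $E(z_j\mid\mathcal F_{t_{j-1}})=q$. Also $z_j\ge0$, because $d_1\le c-\gamma=qc$ before infection. On $\{I>t_j\}$, Assumption 2 gives
$$|1-x_j|\le1-\frac1{c\eta_j}\int_{B_j}d_0(t)\,dt+y_j\le z_j.\tag{4}$$

Let $V_0=1$ and
$$V_j=\sum_{\substack{J\subset\{1,\dots,j\}\\|J|\le m}}\ \prod_{l\in J}(1+y_l)\prod_{l\le j,\ l\notin J}z_l.$$
This variable is nonnegative and $\mathcal F_{t_j}$-measurable. Successive conditioning yields
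$$EV_j\le\sum_{i\le m}\binom ji2^iq^{j-i}\le(2k+1)^mq^{j-m}.$$

We now split the expectation according to the position of $I$.

*Infection before the bins.* On $\{-u<I\le t_0\}$ we have $w(x)=1$. The contribution is at most $\bar\lambda uq^k$.

*Infection after the bins.* On $\{t_k<I\le0\}$, (4) gives $|w(x)|\le V_k$. By (3), the contribution is at most $\bar\lambda u(2k+1)^mq^{k-m}$.

*Infection in $B_j$.* For $l>j$ we have $x_l\le y_l$, and at most $m$ of these $x_l$ are nonzero. Therefore
$$|w(x)|\le V_{j-1}\prod_{l\ge j}(1+2x_l)\le V_{j-1}(3+2y_j)\sum_{\substack{J\subset\{j+1,\dots,k\}\\|J|\le m}}\ \prod_{l\in J}2y_l.$$
Given $\mathcal F_{t_j}$, the last sum has mean at most $(2k+1)^m$. Given $\mathcal F_{t_{j-1}}$, the variable $1(I\in B_j)(3+2y_j)$ has mean at most $5\bar\lambda\eta_j$, by (3). The contribution is at most
$$5\bar\lambda\eta_j(2k+1)^{2m}q^{j-1-m}\le5\bar\lambda(u/k)(2k+1)^{2m}q^{k-m-1}.$$

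Summing over $j$ and adding the first two contributions proves (b).

**Proof of Lemma 1(c).** We have $|W_{u,k}|\le\prod_j(1+2X_j)$. Given $\mathcal G$, the factors are independent, and the incidental count in $B_j$ is Poisson with mean at most $c\eta_j$. Hence
$$E(W_{u,k}^2\mid\mathcal G)\le\prod_j\{(3+2y_j)^2+4/(c\eta_j)\}.$$
By (3), the $j$th factor has mean at most $25+8/(c\eta_j)$ given $\mathcal F_{t_{j-1}}$. Successive conditioning completes the proof. ∎

## Appendix B: The History Estimator

### B.1 Proof of Theorem 1

The variables $S$, $Y$ and $I$ are $\mathcal G$-measurable, so Lemma 1(a) gives
$$E\{SDY(1-W_{u,k})\}=E\big[SY1(-u<I\le0)\{1-E(W_{u,k}\mid\mathcal G)\}\big].\tag{5}$$
Lemma 1(b) gives the stated limit. Applying it to indicator functions of $Y$ gives the joint law.

Two populations with different constants both satisfy the assumptions with the larger $c$, $\bar\lambda$ and $m$ and the smaller $\gamma$. The same limiting formula then applies to both. If their observed laws agree, so do their functions $\Lambda_Y$. ∎

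### B.2 Upper bound in Theorem 2

Let $\Phi(x)=\tfrac32ax^2+x\log x$, and define $\kappa$ by $\Phi(\kappa)=\log N$. With $\kappa_0=\{2\log N/(3a)\}^{1/2}$,
$$\kappa=\kappa_0-\frac{\log\kappa_0}{3a}+o(1),\qquad\text{so}\qquad q^\kappa\asymp r_N.\tag{6}$$
For $u=q^k$,
$$\log M_{u,k}=\sum_{j=1}^k\{(2k-j)a+\log k+O(1)\}=\Phi(k)+O(k).$$
Since $\Phi(k+1)-\Phi(k)\ge3ak$, the integer chosen in (1) satisfies $k=\kappa+O(1)$.

Let $\hat n=(Nu)^{-1}\sum_iD_i(1-W_{u,k,i})$, $\hat p=N_{neg}/N$ and $p=\Pr(D=0\mid S=1)\ge p_0$. By (5), Lemma 1(b) and Assumption 4,
$$|E\hat n-\lambda p|=O(k^{2m}q^k).$$
By Lemma 1(c) and the choice of $k$,
$$\operatorname{Var}(\hat n)\le\frac{2+2M_{u,k}}{p_0Nu^2}=O(q^{2k}).$$
On $\{\hat p\ge p_0/2\}$,
$$|\hat\lambda-\lambda|\le(2/p_0)\{|\hat n-\lambda p|+\lambda|\hat p-p|\}.$$
The complementary event has probability $O(1/N)$, and both $\hat\lambda$ and $\lambda$ lie in $[0,\bar\lambda/p_0]$. Thus $E|\hat\lambda-\lambda|=O(k^{2m}q^k)$ uniformly over $\mathcal P_m$. Now apply (6). ∎

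### B.3 Proof of Corollary 1

Parts (a) and (c) of Lemma 1 do not use Assumption 2. Part (b) holds with $1(Q=1)$ inside the expectation, because $Q$ is $\mathcal F_{-\tau}$-measurable. Write $\Lambda_{1-Q}(v)=\lambda^{(0)}v$ for $v\le T^*$, and divide all means by $p$.

The first summand has mean $\lambda-\lambda^{(0)}+O(k^{2m}q^k)$. For the second summand:

- people with $U\ge T^*$ have $W_{T^*,k}=1$ and contribute zero;
- recently infected people with $Q=0$ have $W_{T^*,k}=1$ and contribute $\lambda^{(0)}$;
- recently infected people with $Q=1$ contribute $O(k^{2m}q^k)$.

Since $M_{T^*,k}\le M_{u,k}$ for large $N$, the rest of Section B.2 applies. ∎

## Appendix C: Lower Bounds

### C.1 A family of populations

Fix $\mu>0$ with $2\mu\le\bar\lambda$ and $\mu\tau\le\min(1/2,1-p_0)$. Let $\Theta$ have density $\mu$ on $(-\tau,0]$ and equal $\infty$ otherwise. Independently, take two independent Poisson processes with rates $c$ and $qc$. Their points before infection are the incidental and consequential tests, respectively. Reports are truthful.

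Fix $h\le\tau$, and let $A_s$ be the set of points of the second process in $(-h,s)$. Let $\xi(A,s)\in[-1,1]$ vanish for $s\le-h$. If $\Theta=s\le0$, the person is infected at $s$ with probability $\{1+\xi(A_s,s)\}/2$. Otherwise that person stays uninfected and does not attend. Everyone else attends.

Let $\mathcal F_t$ record the second process, $1(\Theta\le\cdot)$ and $1(I\le\cdot)$ up to time $t$. Let $\mathcal G$ be generated by $\mathcal F_0$ and $Y$. Assumptions 1 and 3 hold, with $d_0=c$ and $d_1=qc$ before infection, and so does Assumption 2 if $q<1$. Writing $\bar\xi(s)=E\xi(A_s,s)$, we have
$$\Lambda(u)=\frac{\mu}{2(1-\mu\tau)}\int_{-u}^0\{1+\bar\xi(s)\}\,ds.\tag{7}$$

We compare this population with the one having $\xi=0$. The sub-probability laws of the data on $\{S=1\}$ differ only through the event $\{-h<I\le0\}$. On that event, tests before $-h$ have the same law in both populations and are independent of the rest of the data. We may therefore let $H$ denote only the tests in $(-h,0]$.

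Use Lebesgue measure on increasing tuples of each length, with unit mass on the empty set. Sum over the possible sets $A$ of consequential tests. The difference between the two densities of $H$ is
$$\Delta(H)=\frac\mu2\,c^{|H|}\int_{\max H}^0e^{-(1+q)c(s+h)}\sum_{A\subset H}q^{|A|}\xi(A,s)\,ds,\tag{8}$$
where $\max\emptyset=-h$. When $Y$ is constant, the laws conditional on $S=1$ are at total variation distance at most $\|\Delta\|_1/p_0$.

### C.2 Proof of Theorem 4

Take $q=1$, $h=\tau$ and
$$\xi(A,s)=\varepsilon(-1)^{|A|}e^{2c(s+\tau)}g(s).$$
Here $g$ is bounded, equals one on some interval $(-\delta,0]$, and satisfies
$$\int_{-\tau}^0g(s)\,ds=\int_{-\tau}^0g(s)\phi(-s)\,ds=0.$$
Such a $g$ exists. If $\phi$ is almost everywhere constant on $(0,\tau)$, the first equation implies the second. Otherwise $1$ and $\phi(-s)$ are linearly independent on $(-\tau,-\delta]$ for small $\delta$. Their Gram matrix is then invertible, so some linear combination of them on that interval solves both equations.

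For infected people, draw $R$ with mean $\phi(U)$, using independent randomness. This multiplies the integrand of (8) by $\phi(-s)$ or $1-\phi(-s)$. If $H\ne\emptyset$, the integrand vanishes because $\sum_{A\subset H}(-1)^{|A|}=0$. If $H=\emptyset$, the integral vanishes by the choice of $g$. The observed laws are therefore equal.

Since $E(-1)^{|A_s|}=e^{-2c(s+\tau)}$, we have $\bar\xi=\varepsilon g$. For small $\varepsilon>0$, we have $|\xi|\le1$, and (7) shows that Assumption 4 holds. The two incidences have ratio $1+\varepsilon$. ∎

### C.3 Lower bound in Theorem 2

When $q<1$, Theorem 1 rules out exact cancellation. We arrange cancellation on all histories except those containing a tight cluster of $k+1$ tests.

**Construction.** Take $Y$ constant. For a large integer $k$ and a small constant $\varepsilon>0$, put
$$h=q^k,\qquad\rho_i=q^{k-i}h/2,\qquad\psi(s)=-\varepsilon s(s+h).$$
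For $A=\{s_1<\dots<s_j\}\subset(-h,s]$ with $j\le k$, set $s_{j+1}=s$ and
$$\chi(A,s)=\Big(1-\sum_{i=1}^j\frac{s_{i+1}-s_i}{\rho_i}\Big)_+,\qquad Z(A,s)=(-1)^j\psi(s)\chi(A,s).$$
Set $Z(A,s)=0$ if $|A|>k$. For $-h<s\le0$, define
$$\xi(A,s)=-e^{(1+q)c(s+h)}q^{-|A|}\,\partial_sZ(A,s),$$
using the right derivative at a kink. For $1\le j\le k$,
$$|\partial_sZ|\le\varepsilon h+\frac{\varepsilon h^2}{4\rho_j}\le2\varepsilon q^j,$$
and the final bound also holds for $j=0$. Thus $|\xi|\le1$ when $\varepsilon\le1/4$ and $k$ is large.

**Separation of the incidences.** In terms of the $j$ gaps $s_{i+1}-s_i$, the set $\{\chi>0\}$ is a simplex of volume $v_j=\rho_1\cdots\rho_j/j!$. On it, the gaps sum to less than $h/2$. The Poisson law of $A_s$ gives
$$\bar\xi(s)=-e^{c(s+h)}\sum_{j=0}^kc^j\int_{|A|=j}\partial_sZ(A,s)\,dA.$$
For $s\ge-h/2$, the restriction $s_1>-h$ removes no part of the simplex. On that range, therefore,
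$$\bar\xi(s)=-e^{c(s+h)}\{\alpha_1\psi'(s)+\alpha_0\psi(s)\},$$
where $\alpha_1$ and $\alpha_0$ do not depend on $s$. The bounds $v_j\le h^j/j!$ and $v_j/\rho_j\le h^{j-1}/j!$ give $\alpha_1=1+O(h)$ and $\alpha_0=O(1)$. They also give $\bar\xi(s)=O(\varepsilon h)$ for all $s$. Consequently,
$$\bar\xi(0)=\varepsilon h\{1+O(h)\},\qquad|\bar\xi(s)-\bar\xi(0)|=O(\varepsilon|s|)\quad\text{on }(-\tau,0],$$
uniformly in $k$. By (7), Assumption 4 holds for a sufficiently small fixed $\varepsilon$. Both populations then belong to $\mathcal P_0\subset\mathcal P_m$, and their incidences $\lambda'$ and $\lambda''$ satisfy $|\lambda'-\lambda''|\asymp q^k$.

**Closeness of the observed laws.** Since $Z(A,0)=0$, equation (8) becomes
$$\Delta(H)=\frac\mu2\,c^{|H|}\sum_{A\subset H}Z(A,\max H).$$
This is zero for $H=\emptyset$, because $\psi(-h)=0$. Otherwise let $t=\max H$. For $A\subset H\setminus\{t\}$ with $|A|<k$, we have $Z(A\cup\{t\},t)=-Z(A,t)$. These pairs cancel, leaving
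$$\Delta(H)=\frac\mu2\,c^{|H|}\sum_{A\subset H\setminus\{t\},\ |A|=k}Z(A,t).$$
Integrating over the points outside $A\cup\{t\}$ contributes at most $\sum_i(ch)^i/i!=e^{ch}$. Therefore
$$\|\Delta\|_1\le\frac\mu2\,e^{ch}c^{k+1}\varepsilon h^3v_k\le\exp\{-\Phi(k)+O(k)\},$$
where we used $v_k=(q^k/2)^kq^{k(k-1)/2}/k!$.

**Conclusion.** Take $k=\lceil\kappa\rceil+k_0$, with $k_0$ a sufficiently large constant integer. Then $N\|\Delta\|_1\to0$, so the total variation distance $\mathrm{TV}$ between the laws of the two samples tends to zero. By the triangle inequality, every estimator satisfies Le Cam's two-point bound
$$E'|\lambda^*-\lambda'|+E''|\lambda^*-\lambda''|\ge|\lambda'-\lambda''|(1-\mathrm{TV}).$$
By (6), the right side is of order $r_N$. ∎

## Appendix D: The Two-Date Estimator

**Proof of Theorem 3.** Let $b(t)$ be the time from $t$ back to the preceding point of $\Pi$. If $U\ge u$, then $G=0$. If $0\le U<u$, then
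$$G=u-U+b(-u)-b(I).$$
Given $(I,S^\circ)$, stationarity implies that $b(-u)$ and $b(I)$ have the same mean. Hence, when $D=1$,
$$E(G\mid I,S^\circ)=(u-U)_+=\int_0^u1(U<v)\,dv.\tag{9}$$
Also $0\le G\le u+b(-u)$, so $E(DG^2)\le2(u^2+\sigma^2)\Pr(0\le U<u)$.

If $S=S^\circ$, then (9) gives $E(2DG/u^2\mid S=1)=\lambda_u\Pr(D=0\mid S=1)$. The central limit theorem for a ratio of means proves (a).

For (b), equation (9) and the bound on attendance give
$$\begin{aligned}\big|E[SD\{G-(u-U)_+\}]\big|&=\big|E[(S-S^\circ)D\{G-(u-U)_+\}]\big|\\&\le2cE\{DU(u-U)_+\}\le c\bar\lambda u^3/3.\end{aligned}$$
The ratio of the means in (2) is thus $\lambda_u+O(u)$, which is $\lambda+O(u)$ by Assumption 4. The sample mean of $2DG/u^2$ has variance $O\{1/(Nu^3)\}$. This proves consistency. ∎

**Calculation of Table 1.** With uniform infection times, the variance in (a) is $(\lambda/\Omega_{eq}+\lambda^2)/\Pr(D=0\mid S=1)$, where
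$$\frac1{\Omega_{eq}}=\frac4{u^4}\int_0^uE(G^2\mid U=u-\ell,\ S=1)\,d\ell.$$
For a Poisson schedule of rate $\theta$, we have $\operatorname{Cov}\{b(0),b(\ell)\}=e^{-\theta\ell}/\theta^2$, so the integrand is $\ell^2+2(1-e^{-\theta\ell})/\theta^2$. For a regular schedule with period $\delta$ and uniform phase, it is $\ell^2+\delta^2x(1-x)$, where $x$ is the fractional part of $\ell/\delta$. Integration gives the entries.
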